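\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Th}{Th}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\boldsymbol c}
\newcommand{\ve}{\varepsilon}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\sX}{\mathsf X}
\newcommand{\sI}{\mathsf I}
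\newcommand{\sN}{\mathsf N}

\begin{document}

\title{Volume anomalies with boundary and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the structure of the anomaly in the regulated volume of a region that meets a conformal infinity. The region may have corners of any codimension. The anomaly is a sum of integrals of curvatures, one on each face, and each of these changes linearly under conformal rescaling. When certain explicit functions of the angles are constant along the even dimensional faces, they are the coefficients in a combination of Euler characteristics, and the rest of the anomaly is the integral of pointwise conformal invariants. In particular, all generalized Willmore energies of the singular Yamabe problem, with or without boundary, have this form. We also obtain a conformal Gau\ss--Bonnet formula of Chang--Qing type for manifolds with corners in every even dimension.
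\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volume of a conformally compact manifold is infinite. When it is cut off at parameter distance $\ve$ from the conformal infinity, its expansion contains a term $\A\log\ve$ whose coefficient, the \emph{anomaly}, is independent of the cutoff. For Poincar\'e--Einstein metrics $\A$ is a multiple of the integral of Branson's $Q$-curvature~\cite{FGQ}. For singular Yamabe metrics it is a higher dimensional Willmore energy~\cite{Graham,GWvol}.

Gover and Waldron~\cite{GW} studied regions that meet infinity in an $n$-manifold $\Sigma$ with smooth boundary. Their Theorem~2.4 and Corollary~2.5 show that, up to a constant factor,
\begin{equation}\label{QT}
\A=\int_\Sigma Q+\int_{\partial\Sigma}T
\end{equation}
for a locally determined transgression $T$. For surfaces they went further. Their Theorem~2.9 states that for a singular Yamabe metric, and any angle of intersection,
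\begin{equation}\label{surface}
\A=\pi\chi(\Sigma)+\int_\Sigma W_\Sigma+\int_{\partial\Sigma}W_{\partial\Sigma},
\end{equation}
where both integrands are \emph{pointwise} conformal invariants.

Arias, Gover and Waldron~\cite{AGW} later treated singular Yamabe metrics and regions bounded by a minimal hypersurface. There they found a holographic formula for $T$ with a linear transformation law, and computed the anomaly for $n=2,3$. Boundary curvatures of critical order with a linear law were also constructed by Gover and Peterson~\cite{GP}. For closed hypersurfaces of dimension four, Juhl~\cite{Juhl} obtained the analog of~\eqref{surface} by direct calculation. For closed manifolds and Branson's $Q$-curvature, that analog is a case of Alexakis' theorem~\cite{Alexakis}. For intrinsic four-manifolds with boundary there is the Gau\ss--Bonnet formula of Chang and Qing~\cite{CQ}, which McKeown~\cite{McK} extended to corners of codimension two. To our knowledge, no formula like~\eqref{surface} was known for $n>4$, either for hypersurfaces or for manifolds with boundary.

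We prove such a formula in all dimensions, for arbitrary conformally compact metrics, and for regions with corners of arbitrary codimension. Theorem~\ref{linear} strengthens~\eqref{QT} in this generality. Theorem~\ref{main}, our main result, extends~\eqref{surface} and gives the topological term explicitly. Theorem~\ref{GB} is the resulting conformal Gau\ss--Bonnet formula. Alexakis' theorem is not used. We do not classify all conformally invariant integrals on manifolds with boundary, so the general Deser--Schwimmer problem in that setting is not settled here.

The proof has three ingredients. First, a function that vanishes at infinity contributes only pointwise invariants to the logarithmic term. This adapts the use of iterated Laplacians by Case, Khaitan, Lin, Tyrrell and Yuan~\cite{CKLTY,CKLTY2} in their work on renormalized integrals. Second, faces of odd dimension are removed by applying a Polyakov-type formula to the bulk itself. Third, each face of even dimension yields its Euler characteristic through a Mathai--Quillen form~\cite{MQ} on a tractor bundle. This last step was suggested by the observation that the anomaly of Chern--Simons gravity is a pure Euler term~\cite{BOT}.

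\section{Results}

Let $(M,\cc)$ be a conformal manifold of dimension $d=n+1\geq3$. As in~\cite{GW}, a \emph{defining density} for a hypersurface $\tS$ is a class of pairs $(g,\sigma)\sim(e^{2\omega}g,e^\omega\sigma)$, where $g\in\cc$ and $\sigma$ is a defining function for $\tS$. It determines the singular metric $g^o=\sigma^{-2}g$ on $\{\sigma>0\}$. The function
\[
\cS=-\frac{\mathit{Sc}^{g^o}}{n(n+1)}
\]
is smooth up to $\tS$, where it equals $|d\sigma|_g^2$.

\begin{definition}
A \emph{region with corners} is a compact set $D\subset\{\sigma\geq0\}$ such that, near each point of $\Sigma:=D\cap\tS$, there are coordinates $(\sigma,x^1,\dots,x^n)$ in which
\[
D=\{\sigma\geq0,\ x^1\geq0,\dots,x^k\geq0\}
\]
for some $k\geq0$. The hypersurfaces $x^j=0$, $j\leq k$, are the \emph{walls}.
\end{definition}

Thus $\Sigma$ is a compact manifold with corners, which we take to be connected. Its \emph{faces} are the closures of its connected strata, including $\Sigma$ itself, and a \emph{facet} is a face of codimension one. We make the customary assumption that the facets are embedded. The anomaly $\A$ is the coefficient of $\log\ve$ in the $g^o$-volume of $D\cap\{\sigma>\ve\}$.

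We regard curvatures on a face $F$ as densities that can be integrated over $F$. Such a density is \emph{local} if it is unchanged by constant rescalings of $(g,\sigma)$, and is given in every coordinate system by a universal smooth function of finitely many derivatives of $g$, $\sigma$ and the walls containing $F$. A \emph{pointwise conformal invariant} is a local density unchanged by all rescalings. It is the volume element of $F$ times a scalar invariant of weight $-\dim F$.

\subsection*{The transgressions}

\begin{theorem}\label{linear}
Let $D$ be any region with corners and let $h=g|_{T\Sigma}$. There are local densities $Q_F^h$ on the faces, depending on $g\in\cc$ only through $h$, such that
\[
\A=\sum_F\int_FQ^h_F,\qquad Q_F^{e^{2\omega}h}=Q_F^h+P_F\,\omega\quad\text{for }\omega\in C^\infty(\Sigma).
\]
Each $P_F$ is a conformally invariant linear differential operator of order at most $\dim F$.
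\end{theorem}

\subsection*{The anomaly}

For $p\in F$, let $C_F\subset T_pM$ be the wedge on which $dx^j\geq0$ for every wall containing $F$. Using the inner product and volume element of $g$, set
\begin{equation}\label{Theta}
\Theta_F(p)=\frac1{n!}\,\frac{d^n}{dt^n}\Big|_{t=0}\int_{C_F}e^{-|z|^2}\,\delta\big(d\sigma(z)-t\big)\,dz .
\end{equation}
This is a conformally invariant function of $\cS(p)$ and of the angles at $p$ between these walls and $\tS$. Define numbers $E_j$ by $2/(1+e^x)=\sum_jE_jx^j/j!$, so that they begin $1,-\frac12,0,\frac14$. On each face $G$ of even dimension put
\begin{equation}\label{w}
w_G=\sum_{F\supseteq G}E_{\dim F-\dim G}\,\Theta_F\big|_G .
\end{equation}

\begin{theorem}\label{main}
Let $D$ be a region with corners, and suppose that $w_G$ is constant along $G$ for each even dimensional face $G$. Then
\[
\A=-\sum_{\dim G\ \mathrm{even}}w_G\,\chi(G)\ +\sum_{\dim F>0}\int_FW_F ,
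\]
where the $W_F$ are pointwise conformal invariants of such data.
\end{theorem}

The coefficients $w_G$ are forced, because all pointwise invariants of negative weight vanish on the flat cones of Section~\ref{anomaly}. So the hypothesis says just that the coefficient of each Euler characteristic is a number. Nothing is assumed along the odd dimensional faces. For smooth boundaries the theorem reads as follows.

\begin{corollary}\label{smooth}
Suppose that $\partial\Sigma$ is smooth or empty and that $\cS=1$ along $\Sigma$. Let $\theta\in(0,\pi)$ be the interior angle of $D$ along $\partial\Sigma$.
\begin{enumerate}
\item[(i)] If $n=2\ell$, then for any function $\theta$,
\[
\A=-\frac{(-\pi)^\ell}{\ell!}\,\chi(\Sigma)+\int_\Sigma W_\Sigma+\int_{\partial\Sigma}W_{\partial\Sigma}.
\]
\item[(ii)] If $n=2\ell+1$ and $\theta$ is constant, then
\[
\A=-\frac{(-\pi)^\ell}{\ell!}\,\chi(\partial\Sigma)\int_{\pi/2}^\theta\frac{d\vartheta}{\sin^{n+1}\vartheta}+\int_\Sigma W_\Sigma+\int_{\partial\Sigma}W_{\partial\Sigma}.
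\]
\end{enumerate}
\end{corollary}

\subsection*{Canonical regions}

Following~\cite[Corollary 2.5]{GW}, we consider two ways of producing $g^o$ and $D$ from a compact manifold with corners $\Sigma$.
\begin{enumerate}
\item[(E)] We are given an embedding $\Sigma\subset\tS\hookrightarrow(M,\cc)$, and $\sigma$ solves the singular Yamabe condition $\cS=1+O(\sigma^{n+1})$.
\item[(I)] The dimension $n$ is even, we are given only a conformal structure on $\Sigma$, and $g^o$ is a Fefferman--Graham Poincar\'e metric for it.
\end{enumerate}
In both cases the walls are taken to be asymptotically minimal; see Section~\ref{QTsect}. A quantity is \emph{natural} if it is given by a universal local formula in the metric and the faces. The metric meant is $g$ in case (E) and $h$ in case (I).

\begin{theorem}\label{GB}
For canonical regions, $Q_F$, $P_F$ and $W_F$ are natural. If $n$ is odd, then $\A=\sum_F\int_FW_F$. If $n$ is even and $\kappa_n=\frac12(n-1)!\,|S^n|$, then for arbitrary, possibly variable, corner angles
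\begin{equation}\label{CQ}
\kappa_n\,\chi(\Sigma)=\int_\Sigma(Q+L_\Sigma)+\sum_{F\neq\Sigma}\int_F(T_F+L_F).
\end{equation}
Here the $L_F$ are natural pointwise conformal invariants. The densities $Q$ and $T_F$ are natural and obey linear transformation laws as in Theorem~\ref{linear}. On $\Sigma$ and its facets they equal $-(\kappa_n/w_\Sigma)\,Q_F$. In case \textup{(I)}, $Q$ is Branson's $Q$-curvature times the volume element.
\end{theorem}

\begin{remark}
For smooth $\partial\Sigma$, the $(Q,T)$-pairs of~\cite{GW,AGW} integrate to a multiple of $\A$, so these results evaluate their integrals too. In case (I) with $n=4$, the invariant $L_\Sigma$ is a multiple of the squared Weyl tensor, and closed manifolds fix the constant. Comparing~\eqref{CQ} with the formula of~\cite{CQ}, we see that the integrals of $T$ and of the suitably normalized Chang--Qing curvature differ by the integral of a pointwise invariant. A relation between these two curvatures was anticipated in~\cite{GW}.
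\end{remark}

\section{Volume expansions}\label{volexp}

Flowing along a vector field that is tangent to the walls and transverse to $\tS$, we identify $D\cap\{\sigma\leq\delta\}$ with $\Sigma\times[0,\delta]$. We shrink $\delta$ freely. Let $Y_F=F\times[0,\delta]$, and call $F$ its infinity. The measure $dv_F$ and the operators $\nabla$, $\dv$, $\Delta=\dv\nabla$ on $Y_F$ are those of the metric induced by $g^o$. We write $G\lessdot F$ when $G$ is a facet of $F$, and then $\nu_{G|F}$ is the outward unit normal of $Y_G$ in $Y_F$. ``Smooth'' means smooth up to infinity, and $r$ denotes a smooth positive multiple of $\sigma$.

\subsection*{Residues}

Let $\mu$ be a measure on $Y_F$ such that $r^K\mu$ is smooth for some integer $K$. Taylor's theorem gives
\[
\int_{r>\ve}\mu=(\text{negative powers of }\ve)+\Res\mu\cdot\log(1/\ve)+O(1).
\]
The number $\Res\mu$ is also the residue at $\zeta=0$ of the meromorphic continuation of $\int r^\zeta\mu$, whose poles are simple. It does not depend on $r$, since $e^{\zeta\omega}-1$ is divisible by $\zeta$.

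A \emph{family} $f=(f_F)$ consists of a smooth function on each $Y_F$. Put
\[
R(f)=\sum_F\Res(f_F\,dv_F).
\]
If $\one$ is the family equal to $1$ on $Y_\Sigma$ and to $0$ on the other $Y_F$, then $\A=-R(\one)$.

For smooth vector fields $V_F$ on the $Y_F$ that vanish at infinity, define a family by
\[
(\Div V)_G=\dv V_G-\sum_{F\gtrdot G}\langle V_F,\nu_{G|F}\rangle .
\]
The flux of $V_F$ through $\{r=\ve\}$ expands in integer powers of $\ve$, with no logarithm. The divergence theorem therefore gives
\begin{equation}\label{stokes}
R(\Div V)=0 .
\end{equation}
Also $\Div(vV)=v\Div V+V(v)$ for smooth functions $v$ on $Y_\Sigma$.

\subsection*{Local formul\ae}

A function on $Y_F$ is \emph{canonical} if it is a diffeomorphism invariant, smooth function of finitely many derivatives of $g^o$ and of the walls containing $F$. We require the formula to be defined on a neighborhood of the jets of all \emph{flat models}. In these, $g$ is constant and $\sigma,x^1,\dots,x^k$ are independent linear functions. A family is canonical if its components are.

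\begin{lemma}\label{canon}
A canonical function is smooth up to infinity. Its value at $p\in F$ is its value in the flat model $T_pM$. Smoothness also holds if the formula involves derivatives of an auxiliary smooth function, or the level set of $\sigma$ through the point as an additional wall.
\end{lemma}

\begin{proof}
Use coordinates $y=(\sigma,x)$. Near a point $y_0\in Y_F$ with $\sigma(y_0)=t>0$, write $y=y_0+tz$. Then
\[
g^o=\frac{g_{ab}(y_0+tz)\,dz^adz^b}{(1+z^0)^2}.
\]
The walls are $z^j=0$, the level set is $z^0=0$, and an auxiliary function becomes $\phi(y_0+tz)$. All jets at $z=0$ depend smoothly on $y_0$ up to $t=0$, where they are those of the flat model.
\end{proof}

For $m=\dim F\geq1$, let $\cS_F$ be $-1/(m(m+1))$ times the scalar curvature of $Y_F$. It is canonical, and at infinity it is the squared $g$-length of $d\sigma|_{TY_F}$, which is positive. Let $H_{G|F}$ be the averaged mean curvature of $Y_G$ in $Y_F$. The usual conformal transformation laws give, for smooth $a,b$ and $j\geq0$,
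\begin{gather}
\dv\big(a\nabla(r^jb)\big)=j(j-m)\,\cS_F\,ab\,r^j+O(r^{j+1}),\label{indicial}\\
\dv(a\nabla\log r)=-m\,\cS_F\,a+O(r),\qquad \nu_{G|F}(\log r)=-H_{G|F}+O(r).\label{logr}
\end{gather}
Since $\nu_{G|F}$ is $r$ times a smooth vector field, it maps $O(r^j)$ to $O(r^j)$, and it maps smooth functions to $O(r)$.

\begin{lemma}\label{jets}
Let $K$ be a local density on an $m$-dimensional face, possibly depending also on a function $\phi$. Assign degree $j$ to the derivatives $\partial^jg$, $\partial^j\phi$, $\partial^{j+1}\sigma$ and $\partial^{j+1}x^i$. Then $K$ is a homogeneous polynomial of degree $m$ in the derivatives of positive degree, with coefficients depending smoothly on those of degree zero.
\end{lemma}

\begin{proof}
Take coordinates $z$ centered at the point. Replace the data by $g_{ab}(tz)$, $\phi(tz)$, $\sigma(tz)/t$ and $x^i(tz)/t$. This is a diffeomorphism followed by a constant rescaling, so it multiplies the ratio of $K$ to the volume element by $t^m$. It multiplies a derivative of degree $j$ by $t^j$. Now differentiate $m$ times at $t=0$.
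\end{proof}

\subsection*{Decaying families}

Call a family $f$ \emph{decaying} if $f_F=O(r)$ whenever $\dim F>0$. Call it \emph{reduced} if $f_F=O(r^{\dim F})$ for all $F$. In the reduced case $f_F\,dv_F$ has at most a simple pole along $F$. The coefficient of $dr/r$ is then a density $\res f_F$ on $F$ that is independent of $r$, and for smooth $v$
\begin{equation}\label{simple}
R(vf)=\sum_F\int_Fv\,\res f_F .
\end{equation}

\begin{lemma}\label{reduce}
Let $f$ be decaying. There is a family $u$ with all $u_F=O(r)$ such that $f-\Div\nabla u$ is reduced, and $u_F$ is unique modulo $O(r^{\dim F})$. The densities
\[
J_F(f):=\res(f-\Div\nabla u)_F
\]
do not depend on $u$ or $r$, and $R(f)=\sum_F\int_FJ_F(f)$. If $f$ is canonical, they are pointwise conformal invariants.
\end{lemma}

\begin{proof}
Suppose that $u_F$ has been chosen for $\dim F>m$, and let $\dim G=m$. We need
\[
\psi-\Delta u_G=O(r^m),\qquad\text{where }\ \psi=f_G+\sum_{F\gtrdot G}\nu_{G|F}(u_F).
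\]
If $m=0$, take $u_G=0$. Otherwise $\psi=O(r)$. The factors $j(j-m)$ in~\eqref{indicial} are nonzero for $0<j<m$, so a solution $u_G=O(r)$ exists and is unique modulo $O(r^m)$.

Changing every $u_F$ by $O(r^{\dim F})$ changes $\psi$ by $O(r^{m+1})$. By~\eqref{indicial} with $j=m$, it also changes $\Delta u_G$ by $O(r^{m+1})$. Hence $J_G(f)$ is well defined. The formula for $R(f)$ follows from~\eqref{stokes} and~\eqref{simple}. Finally, $J_G(f)$ results from a finite Taylor calculation that involves only $g^o$, the walls containing $G$, and the $f_F$ with $F\supseteq G$.
\end{proof}

\section{$Q$ and $T$ curvatures}\label{QTsect}

We prove Theorem~\ref{linear} for an arbitrary family $f$, as this is needed later. Given $h$, choose $r$ so that $U=\log r$ satisfies
\begin{equation}\label{FG}
r^2g^o|_{T\Sigma}=h,\qquad \dv(\cS^{-1}\nabla U)=-n+O(r^n)\quad\text{on }Y_\Sigma .
\end{equation}
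When $\cS=1$ this is the normalization of Fefferman and Graham~\cite{FGQ}. By~\eqref{indicial} and~\eqref{logr}, $U$ exists and is unique modulo $O(r^n)$.

Define $a_G=0$ at vertices, and on the other faces, in order of decreasing dimension,
\[
a_G=\frac1{(\dim G)\,\cS_G}\Big(f_G+\sum_{F\gtrdot G}a_FH_{G|F}\Big).
\]
The family $a$ does not depend on $h$. By~\eqref{logr}, $f+\Div(a\nabla U)$ is decaying. Put
\[
q_F^h(f)=J_F\big(f+\Div(a\nabla U)\big).
\]

\begin{proposition}\label{q}
The densities $q^h_F(f)$ are independent of the choice of $U$, and they are local if $f$ is canonical. They vanish if $f_F=O(r^{\dim F+1})$ for all $F$. Moreover
\[
R(f)=\sum_F\int_Fq_F^h(f),
\]
and $q_F^{e^{2\omega}h}(f)-q_F^h(f)$ is a linear differential operator applied to $\omega$. This operator is independent of $h$ and annihilates constants.
\end{proposition}

\begin{proof}
Change $U$ by $O(r^n)$. Then $\Div(a\nabla U)$ changes by $O(r^{n+1})$ on $Y_\Sigma$, by~\eqref{indicial}, and by $O(r^n)$ on the other $Y_F$. This does not affect $J$. If all $f_F=O(r^{\dim F+1})$, the same bounds hold for $a$ and for $f+\Div(a\nabla U)$, so $q^h(f)=0$. The formula for $R(f)$ follows from~\eqref{stokes} and Lemma~\ref{reduce}.

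For $e^{2\omega}h$ we may replace $U$ by $U+\tilde\omega$, where $\tilde\omega|_\Sigma=\omega$ and $\dv(\cS^{-1}\nabla\tilde\omega)=O(r^n)$. By~\eqref{indicial}, the Taylor coefficients of $\tilde\omega$ below order $n$ are linear differential expressions in $\omega$, and $\tilde\omega$ does not depend on $h$. The change in $q_F$ is $J_F(\Div(a\nabla\tilde\omega))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Take $Q^h_F=-q_F^h(\one)$. The bound on the order of $P_F$ follows from Lemma~\ref{jets}.
\end{proof}

\subsection*{Canonical regions}

We use the following known facts. In case (E), $\sigma$ exists and is unique modulo $O(\sigma^{n+2})$~\cite{ACF,GW15}.

In case (I), extend $\Sigma$ slightly past its boundary. There is a conformally compact metric with this conformal infinity that satisfies
\[
|\mathit{Ric}^{g^o}+ng^o|_{g^o}=O(\sigma^n),\qquad \cS=1+O(\sigma^{n+1}).
\]
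For each representative $h$, any such metric has a normal form $g^o=\sigma^{-2}(d\sigma^2+h_\sigma)$ with $h_0=h$. The coefficients of $h_\sigma$ below order $n$, and the trace of the coefficient of order $n$, are natural invariants of $h$~\cite{FG}. In case (I) we evaluate local formul\ae\ using $g=d\sigma^2+h_\sigma$.

Over each facet, slightly extended, we take a wall with mean curvature $H=O(\sigma^n)$; compare~\cite{GrW,AGW}. By~\eqref{logr}, $H=O(\sigma)$ means that the wall is orthogonal to $\tS$. Write an orthogonal wall as a graph. For $j\geq1$, adding $\sigma^{j+1}b$ to the graph function changes $H$ by a nonzero multiple of $(j+1)(j-n)\sigma^jb$, modulo $O(\sigma^{j+1})$. So the wall exists, and its graph function is unique modulo $O(\sigma^{n+1})$. The undetermined parts of $g^o$ change $H$ only by $O(\sigma^n)$. Being orthogonal to $\tS$, these walls bound a region with corners over $\Sigma$.

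\begin{lemma}\label{natural}
For canonical regions every local density, possibly depending on a function on $\Sigma$, is natural.
\end{lemma}

\begin{proof}
Use the degrees of Lemma~\ref{jets}. The undetermined derivatives of $\sigma$ in case (E) have degree at least $n+1$. Those of the walls have degree at least $n$, and walls enter only on faces of dimension less than $n$. So none of these can occur. In case (I), the only undetermined derivative of $g$ of degree at most $n$ is the trace-free part of $\partial_\sigma^nh_\sigma|_{\sigma=0}$. It can occur only on the top face, and only through an $O(n)$-invariant linear form. Such a form vanishes on trace-free symmetric tensors.
\end{proof}

For canonical regions $\cS=1+O(r^{n+1})$, so
\begin{equation}\label{top}
q^h_\Sigma(\one)=\res\big(1+\tfrac1n\Delta U\big).
\end{equation}
In case (I), Fefferman and Graham~\cite{FGQ} identified this obstruction to solving $\Delta U=-n$ with Branson's $Q$-curvature:
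\begin{equation}\label{branson}
q^h_\Sigma(\one)=\frac{2(-1)^{n/2}}{2^n\,(n/2)!\,(n/2-1)!}\;Q^{\rm Br}\,dv_h .
\end{equation}
The normalization is such that $Q^{\rm Br}=(n-1)!\,K^{n/2}$ for metrics of constant curvature $K$.

\section{Odd dimensional faces}\label{oddsect}

If $\dim F$ is odd, then $Y_F$ has even dimension, and so has a $Q$-curvature of its own. To exploit this we need a local functional whose conformal variation contains no derivatives of the conformal factor.

\begin{lemma}\label{primitive}
Let $(Z,\gamma)$ be a compact Riemannian manifold with corners, of even dimension $N\geq2$. Let $q^\gamma$ be its density~\eqref{branson}. There are natural linear differential operators $B^\gamma_H$ and $\Pi_H$, from functions on $Z$ to densities on the faces $H$, with the following properties. Each $\Pi_H$ is conformally invariant, and the functional
\[
b_\gamma(\phi)=\int_Z\phi\,q^\gamma+\sum_{H\neq Z}\int_HB_H^\gamma\phi
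\]
satisfies
\begin{equation}\label{variation}
b_{e^{2u}\gamma}(\phi)=b_\gamma(\phi)+\sum_H\int_Hu\,\Pi_H\phi .
\end{equation}
\end{lemma}

\begin{proof}
Work in the canonical region (I) over $Z$, with $U$ as in~\eqref{FG} for $h=\gamma$. Choose $\Phi_Z$ with boundary value $\phi/N$ and $\Delta\Phi_Z=O(r^N)$. As in Lemma~\ref{reduce}, choose $\Phi_H=O(r)$ for $H\neq Z$ so that $\Div\nabla\Phi$ is reduced. Each $\Phi_H$ is unique modulo $O(r^{\dim H})$ and does not involve $U$. Define
\[
\Pi_H\phi=\res(\Div\nabla\Phi)_H,\qquad
\beta_H=(\dim H)\,\Phi_H-\langle\nabla\Phi_H,\nabla U\rangle,\qquad b_\gamma(\phi)=R(\beta).
\]
Replacing $\gamma$ by $e^{2u}\gamma$ adds to $U$ a smooth extension $\tilde u$ of $u$. This adds
\[
\tilde u\Div\nabla\Phi-\Div(\tilde u\nabla\Phi)
\]
to $\beta$. So~\eqref{variation} follows from~\eqref{stokes} and~\eqref{simple}.

Next, $\beta_Z=\Phi_Z(N+\Delta U)-\dv(\Phi_Z\nabla U)$. By~\eqref{top}, the first term contributes $\int_Z\phi\,q^\gamma$ to $R(\beta)$. By~\eqref{stokes}, we may move the second to the facets. Hence
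\[
b_\gamma(\phi)=\int_Z\phi\,q^\gamma+R(\beta'),
\]
where $\beta'_Z=0$, $\beta'_H=\beta_H-\Phi_Z\,\nu_{H|Z}(U)$ on facets, and $\beta'_H=\beta_H$ otherwise. Set $B^\gamma_H\phi=q_H^\gamma(\beta')$.

It remains to check that the choices do not matter. The walls are orthogonal to infinity, so $|\nabla U|^2=1+O(r)$ on every $Y_H$. Thus a change of $\Phi_H$ by $O(r^{\dim H})$ changes $\beta_H$ only by $O(r^{\dim H+1})$. Changes of $\Phi_Z$ and $U$ by $O(r^N)$ change $\beta'$ by $O(r^N)$. By Proposition~\ref{q}, $B^\gamma_H\phi$ is unaffected. The density $\Pi_H\phi$ is well defined as in Lemma~\ref{reduce}. Both are local, and so they are natural by Lemma~\ref{natural}.
\end{proof}

\begin{proposition}\label{odd}
Let $F$ be a face of odd dimension and $\psi$ a canonical function on $Y_F$. There are canonical functions $\psi_G$ and pointwise conformal invariants $K_G$ such that
\[
\Res(\psi\,dv_F)=\sum_{G\subsetneq F}\Res(\psi_G\,dv_G)+\sum_{G\subseteq F}\int_GK_G .
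\]
\end{proposition}

\begin{proof}
Let $\gamma$ and $\gamma^o=\sigma^{-2}\gamma$ be the metrics induced on $Y_F$ by $g$ and $g^o$. Write $q^{\gamma^o}=\chi_0\,dv_F$. The function $\chi_0$ is canonical. By Lemma~\ref{canon} and~\eqref{branson}, its value at infinity is that for constant curvature $-\cS_F$, which is nonzero. So $\phi=\psi/\chi_0$ is canonical.

Apply~\eqref{variation} on $Z_\ve=Y_F\cap\{\ve\leq\sigma\leq\delta\}$ with $u=-\log\sigma$:
\begin{equation}\label{compare}
b_{\gamma^o}(\phi)=b_\gamma(\phi)-\sum_H\int_H\log\sigma\;\Pi_H\phi .
\end{equation}
We compare the coefficients of $\log(1/\ve)$. Faces of $Z_\ve$ inside $\{\sigma=\delta\}$ contribute constants. The others are the lateral faces $Y_G\cap Z_\ve$ and the caps $Y_G\cap\{\sigma=\ve\}$, for $G\subseteq F$.

Consider the left side. By Lemma~\ref{canon}, the integral over a cap is $\ve^{-\dim G}$ times a smooth function of $\ve$, so it contains no logarithm. On a lateral face with $G\neq F$ we have $B^{\gamma^o}\phi=-\psi_G\,dv_G$ for a canonical function $\psi_G$. The coefficient is therefore
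\[
\Res(\psi\,dv_F)-\sum_{G\subsetneq F}\Res(\psi_G\,dv_G).
\]

On the right side we compute with $\gamma$, which is smooth up to $\sigma=0$. The term $b_\gamma(\phi)$ is bounded. So are the lateral integrals, because $\log\sigma$ is integrable. The caps contribute
\[
\log(1/\ve)\sum_{G\subseteq F}\int_G\Pi_G\phi+o(1),
\]
where $G$ is viewed as a face of $Z_0$. Each $K_G=\Pi_G\phi$ is local. It is conformally invariant because $\Pi_G$ and $\phi$ are.
\end{proof}

\section{Even dimensional faces}\label{evensect}

\begin{proposition}\label{even}
Let $F$ be a face of even dimension $m\geq2$. There is a canonical family $e^F$, supported on the faces $G\subseteq F$, such that $R(e^F)=\chi(F)$ and the component $e^F_F$ is nowhere zero at infinity.
\end{proposition}

The stratum $Y_F$ is itself a region with corners for the induced conformal structure and defining density. So we may assume that $F=\Sigma$.

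We recall two standard tools. The first is the tractor bundle~\cite{BEG}. It has a metric of signature $(d+1,1)$ and a metric connection, both conformally invariant. A choice of $g$ splits it orthogonally as $TM$ plus a plane spanned by null sections $\sX,\mathsf Y$ with $\langle\sX,\mathsf Y\rangle=1$. The following sections are independent of $g$:
\[
\sX/\sigma,\qquad \sI=\sigma\mathsf Y+\nabla^g\sigma+\rho\,\sX,\qquad \sN_j=n_j-H^g_j\,\sX .
\]
Here $\rho=-\frac1d\big(\Delta^g+\frac1{2n}\mathit{Sc}^g\big)\sigma$, and $n_j$ and $H_j^g$ are the outward unit normal and mean curvature of the $j$th wall with respect to $g$. One has $\langle\sI,\sI\rangle=\cS$.

The second tool is the Mathai--Quillen form $\Th(s,\nabla)$ of a section $s$ of a vector bundle with a metric and a metric connection; see~\cite{MQ} and~\cite[Section 1.6]{BGV}. Its degree is the rank, and it is twisted by the orientation line of the bundle. It equals $e^{-\langle s,s\rangle}$ times a universal polynomial in $\nabla s$ and the curvature. It is closed, commutes with pullback, and is multiplicative under orthogonal sums. For a trivial connection it is a nonzero constant times $e^{-\langle s,s\rangle}ds^1\wedge ds^2\wedge\cdots$. These identities are algebraic, so they also hold for indefinite metrics and complex sections. For a definite metric, the form is the pullback by $s$ of a Gaussian representative of the Thom class.

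\begin{proof}[Proof of Proposition~\ref{even}]
\emph{Step 1: the family.} The bundle $\cE=\sI^\perp$ has rank $n+2$ and Lorentzian signature. Give it the projected connection $\nabla$, which is smooth up to infinity. Its orientation line is that of $TM$. Let $\xi$ and $\mu_j$ be the projections of $\sX$ and $\sN_j$ to $\cE$, and take $r=\sigma/\sqrt\cS$. Since $\langle\sX,\sI\rangle=\sigma$ and $\langle\sX,\sN_j\rangle=0$,
\begin{equation}\label{products}
\langle\xi,\xi\rangle=-r^2,\qquad\langle\xi,\mu_j\rangle=O(r),\qquad
\langle\mu_i,\mu_j\rangle\big|_{r=0}=g(n_i^\top,n_j^\top).
\end{equation}
Here $\top$ is projection to $T\Sigma$. The last matrix, taken over the walls through a point, is positive definite by transversality.

Let $\cN$ be the set of pairs $(y,a)$, where $y\in Y_\Sigma$ and $a$ assigns a number $a_j\geq0$ to each wall, with $a_j=0$ unless $y$ lies on that wall. It is the union of pieces $Y_G\times[0,\infty)^{n-\dim G}$, each of dimension $n+1$. Identify their tangent spaces with $TM$ by sending $\partial/\partial a_j$ to $n_j$. With the resulting local orientations, the boundary $\{x^j=0\}$ of one piece cancels the boundary $\{a_j=0\}$ of the next. So $\cN$ has boundary only at the two ends of the collar.

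Write $\mu_a=\sum_ja_j\mu_j$. Over $\cN\times[0,\infty)_t$, for $r>0$, consider the complex section
\[
s=it\,\xi/r+\mu_a,\qquad
\langle s,s\rangle=t^2+\langle\mu_a,\mu_a\rangle+2it\,\langle\xi,\mu_a\rangle/r .
\]
By~\eqref{products}, $\langle s,s\rangle$ is smooth up to $r=0$, and its real part is positive definite in $(t,a)$ near infinity. The other factor of $\Th(s,\nabla)$ is a polynomial in $t$, $a$ and $1/r$ with smooth coefficients. So we can integrate the top degree form $\Th(s,\nabla)$ over $(t,a)$ on each piece. This gives complex measures $e_G\,dv_G$.

All the ingredients can be computed in the scale $g^o$. The integrals converge, and depend smoothly on the jets, whenever $\cS>0$ and $(\langle\mu_i,\mu_j\rangle)$ is positive definite. Both conditions hold in the flat models. Hence $e=(e_G)$ is a canonical family.

\emph{Step 2: a deformation.} Along $\Sigma$ we have $\xi=\sX$. So near $\Sigma$, the section $\xi$ and the projection of $\mathsf Y$ span a Lorentzian plane bundle $\cE_2\subset\cE$. One of its two null lines is not spanned by $\xi$ along $\Sigma$. Let $\eta$ be the section of that line with $\langle\xi,\eta\rangle=1$. Then $\xi_0=\xi+\frac12r^2\eta$ is null, and $\langle\xi_0,\eta\rangle=1$.

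Let $\cE_1$ be the orthogonal complement of $\cE_2$ in $\cE$, which is positive definite. Let $\nabla'$ be the sum of any smooth metric connection on $\cE_1$ and the connection on $\cE_2$ for which $\xi_0$ and $\eta$ are parallel. Let $\mu'_j$ be the $\cE_1$ component of $\mu_j$. For $\lambda\in[0,1]$ use
\[
\lambda\nabla+(1-\lambda)\nabla',\qquad\lambda\mu_j+(1-\lambda)\mu_j'
\]
in place of $\nabla$ and $\mu_j$. Along $\Sigma$, the difference $\mu_j-\mu_j'$ lies in $\cE_2$ and is orthogonal to the null vector $\xi$, so it is a multiple of $\xi$. Therefore~\eqref{products} holds for every $\lambda$.

We obtain a closed form on $[0,1]\times\cN\times[0,\infty)$, with the same Gaussian decay as before. Apply Stokes' theorem over $\ve\leq r\leq\delta$. The boundary $r=\delta$ gives a constant. The boundary $r=\ve$ gives a power of $\ve$ times a smooth function of $\ve$. On the boundary $t=0$ the form is smooth up to $r=0$, so its integral is bounded. None of these contains $\log\ve$. Hence $R(e)$ may be computed at $\lambda=0$.

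\emph{Step 3: the product case.} At $\lambda=0$ the form factorizes. The $\cE_2$ component of $s$ is $it(\xi_0/r-r\eta/2)$, so its factor is a nonzero constant times
\[
e^{-t^2}\,d(t/r)\wedge d(tr)=2te^{-t^2}\,dt\wedge\frac{dr}r .
\]
The other factor, $\Th(\mu_a',\nabla')$, is independent of $t$ and smooth up to $r=0$. Thus
\[
R(e)=c\int_{\cN\cap\{r=0\}}\Th(\mu'_a,\nabla'),
\]
where $c\neq0$ depends only on $n$.

Along $\Sigma$, taking the $TM$ component identifies $\cE_1$ isometrically with $T\Sigma$. It sends $\mu'_j$ to the outward normal $n_j^\top$ of the $j$th facet. So the last integral is the Gau\ss--Bonnet integral of a manifold with corners~\cite{AW}, and it equals $\chi(\Sigma)$. To see this directly, add to $\mu_a'$ a generic vector field on $\Sigma$ that points outward along every facet. The integral is unchanged. The new section vanishes only at the interior zeros of that field, so the Poincar\'e--Hopf theorem applies.

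Let $e^\Sigma$ be the real part of $e/c$. Then $R(e^\Sigma)=\chi(\Sigma)$. On a hyperbolic space of any curvature, with $\Sigma=S^n$, the function $e^\Sigma_\Sigma$ is constant and $e^\Sigma_\Sigma\,R(\one)=2$. So this constant is nonzero. By Lemma~\ref{canon}, $e^\Sigma_\Sigma$ never vanishes at infinity.
\end{proof}

\section{The anomaly}\label{anomaly}

We first check the formula of Theorem~\ref{main} on flat models. Take $M=\R^d\cup\{\infty\}$ with the Euclidean metric $g$, let $\sigma,x^1,\dots,x^k$ be independent linear functions, and let
\[
D=\{\sigma,x^1,\dots,x^k\geq0\}\cup\{\infty\}.
\]
We call $D$ a \emph{flat cone}. The inversion $z\mapsto z/|z|^2$ preserves $g^o$ and $D$, so $D$ is a region with corners near $\infty$ also. Each $\Theta_F$ is constant along $F$.

\begin{lemma}\label{cone}
For a flat cone, $R(\one)=\sum_{\dim G\ \mathrm{even}}w_G\,\chi(G)$.
\end{lemma}

\begin{proof}
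For $I\subseteq\{1,\dots,k\}$, let $\Theta_I$ be~\eqref{Theta} for the wedge $\{x^j\geq0,\ j\in I\}$. Write $\Theta$ for $\Theta_{\{1,\dots,k\}}$. For a radial weight $\kappa$ and large $\operatorname{Re}\zeta$,
\[
\int_D\kappa(|z|)\,\sigma^{\zeta-d}\,dz=\int_0^\infty\kappa(\varrho)\,\varrho^{\zeta-1}d\varrho\ \cdot\int_{D\cap\{|z|=1\}}\sigma^{\zeta-d}.
\]
Let $\kappa$ be either $e^{-\varrho^2}$ or a compactly supported cutoff equal to $1$ near $0$. In both cases the first factor has a simple pole at $\zeta=0$ with residue $1$. The left side has at most a simple pole, so the second factor is regular there. The residue of the left side is therefore the same in both cases. For the Gaussian it is $\Theta$, by~\eqref{Theta}. Choose a cutoff with $\kappa(\varrho)+\kappa(1/\varrho)=1$. Using the inversion, we get $R(\one)=2\Theta$.

Next we prove a relation of Gram--Sommerville type. By inclusion and exclusion, $\sum_I(-1)^{|I|}\Theta_I$ is~\eqref{Theta} for the opposite wedge. Substituting $z\mapsto-z$ shows that this is $(-1)^n\Theta$. The face $\{x^j=0,\ j\in I\}$ of $\Sigma$ has dimension $n-|I|$. It is contractible unless $|I|=k$, when it is a sphere with Euler characteristic $1+(-1)^{n-k}$ (two vertices if $k=n$). Hence
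\begin{equation}\label{gram}
\sum_F(-1)^{\dim F}\Theta_F\,\chi(F)=\sum_I(-1)^{n-|I|}\Theta_I+\Theta=2\Theta=R(\one).
\end{equation}

Finally, $c_F=(-1)^{\dim F}\chi(F)$ is the compactly supported Euler characteristic of the interior of $F$. So $\sum_{G\subseteq F}c_G=\chi(F)$. Define $(\partial c)_F=\sum_{G\lessdot F}c_G$. A face of codimension $j$ in $F$ is reached by $j!$ chains of facets, so the last identity says that $(e^\partial c)_F=(-1)^{\dim F}c_F$. Thus $(1+e^\partial)c=2c^+$, where $c^+$ equals $c$ on even dimensional faces and vanishes on the others. Solving for $c$ gives
\[
c_F=\sum_{G\subseteq F,\ \dim G\ \mathrm{even}}E_{\dim F-\dim G}\,\chi(G).
\]
Substitute this in~\eqref{gram} and use~\eqref{w}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
At first we make no assumption on the angles. Start with the canonical family $f=\one$, and remove its components in order of decreasing dimension, as follows.
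\begin{itemize}
\item If $\dim F$ is odd, use Proposition~\ref{odd}. It replaces $f_F$ by canonical functions on smaller faces and integrals of pointwise invariants.
\item If $\dim F$ is even and positive, put $\tilde w_F=f_F/e^F_F$. This is canonical by Proposition~\ref{even}. Subtract the family $\tilde w_Fe^F$, which removes $f_F$ and alters only smaller faces.
\item At a vertex, $\Res(f_F\,dv_F)$ is already a pointwise invariant.
\end{itemize}
The result is an identity valid for every region with corners:
\begin{equation}\label{star}
R(\one)=\sum_{\dim F=2,4,\dots}R(\tilde w_Fe^F)+\sum_F\int_FK_F ,
\end{equation}
where the $K_F$ are pointwise conformal invariants. Let $w'_F=\tilde w_F|_F$ on even dimensional faces of positive dimension, and let $w'_F=K_F$ at vertices. By Lemmas~\ref{canon} and~\ref{jets}, $w'_F(p)$ is a universal function of the flat model at $p$ formed with the walls containing $F$.

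Suppose that $w'_F$ is constant along a face $F$ of dimension $2,4,\dots$. Then the family $(\tilde w_F-w'_F)e^F$ vanishes at infinity. Proposition~\ref{even} and Lemma~\ref{reduce} give
\begin{equation}\label{euler}
R(\tilde w_Fe^F)=w_F'\,\chi(F)+\sum_{G\subseteq F}\int_GJ_G\big((\tilde w_F-w'_F)e^F\big).
\end{equation}
The integrands do not involve the choice of $g$, and they vanish at vertices. They are also local. Indeed, for arbitrary data we may replace the constant $w_F'$ by the extension of $\tilde w_F|_F$ that is constant along the $g$-geodesics of $Y_F$ normal to $F$. This gives a universal formula, which agrees with the above when $w'_F$ is constant.

So whenever all the $w'_G$ are constant along their faces, \eqref{star} and~\eqref{euler} yield
\begin{equation}\label{almost}
R(\one)=\sum_{\dim G\ \mathrm{even}}w'_G\,\chi(G)-\sum_{\dim F>0}\int_FW_F ,
\end{equation}
with pointwise conformal invariants $W_F$.

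It remains to show that the universal functions $w'_G$ and $w_G$ agree. We use induction on the codimension $k$ of $G$. Every flat model with $k$ walls defines a flat cone. On that cone all the $w'$ are constant along their faces, so~\eqref{almost} applies. All derivatives of positive degree vanish there, so $W_F=0$ by Lemma~\ref{jets}. Comparing with Lemma~\ref{cone} gives
\[
\sum_{\dim F\ \mathrm{even}}(w'_F-w_F)\,\chi(F)=0 .
\]
By induction only the smallest stratum contributes. It is an even dimensional sphere, or two vertices exchanged by the inversion. Hence $2(w'_G-w_G)=0$. Since $\A=-R(\one)$, the theorem follows from~\eqref{almost}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{smooth}]
When $\cS=1$, the integral in~\eqref{Theta} for $F=\Sigma$ is $\pi^{n/2}e^{-t^2}$. So $\Theta_\Sigma=(-\pi)^\ell/\ell!$ for $n=2\ell$, and $\Theta_\Sigma=0$ for odd $n$. If $n$ is even, $\Sigma$ is the only even dimensional face and $w_\Sigma=\Theta_\Sigma$. This proves (i).

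If $n=2\ell+1$, then $w_{\partial\Sigma}=\Theta_{\partial\Sigma}$. The integral in~\eqref{Theta} is now $\pi^\ell e^{-t^2}\int_{t\cot\theta}^\infty e^{-x^2}dx$, which is even in $t$ when $\theta=\pi/2$. Its derivative in $\theta$ is $\pi^\ell\,t\csc^2\theta\;e^{-t^2\csc^2\theta}$. The coefficient of $t^n$ in this is $(-\pi)^\ell\csc^{n+1}\theta/\ell!$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GB}]
Naturality is Lemma~\ref{natural}. The walls are orthogonal to $\tS$, so each integral in~\eqref{Theta} is a multiple of $e^{-t^2}$. If $n$ is odd, all $\Theta_F$ and $w_G$ therefore vanish, and Theorem~\ref{main} applies.

Let $n$ be even. Then $w_\Sigma=(-\pi)^{n/2}/(n/2)!$ is a nonzero constant. In~\eqref{star}, apply~\eqref{euler} to $F=\Sigma$ only. This gives
\[
R(\one)=w_\Sigma\,\chi(\Sigma)+R(f)+\sum_F\int_FK'_F .
\]
Here the $K'_F$ are pointwise invariants, and $f=\sum_{F\neq\Sigma}\tilde w_Fe^F$ is a canonical family supported in codimension at least two. By Proposition~\ref{q},
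\[
w_\Sigma\,\chi(\Sigma)=\sum_F\int_F\big(q^h_F(\one-f)-K'_F\big).
\]
Multiplying by $\kappa_n/w_\Sigma$ gives~\eqref{CQ}, together with the linear transformation laws. On $\Sigma$ and its facets, $q_F^h(\one-f)=q^h_F(\one)=-Q^h_F$. Finally, $\kappa_n=\frac12(4\pi)^{n/2}(n/2-1)!$, so the constant in~\eqref{branson} is exactly $w_\Sigma/\kappa_n$.
\end{proof}

\subsection{Example}

We check the coefficients in two cases where the volume is elementary. Both lie in the upper half-space $g^o=(d\sigma^2+dx^2)/\sigma^2$, where $-\A$ is the coefficient of $t^n$ in the Euclidean volume of the slice $D\cap\{\sigma=t\}$. Write $c=\cot\theta$.

For $n=3$, take the cap $|x|^2\leq1-2c\sigma-\sigma^2$. It is M\"obius equivalent to a flat cone, so the $W_F$ vanish. The slice has volume $\frac{4\pi}3(1-2ct-t^2)^{3/2}$, which gives $\A=-2\pi(c+c^3/3)$. This equals $2\pi\int_{\pi/2}^\theta\csc^4\vartheta\,d\vartheta$, as Corollary~\ref{smooth}(ii) predicts. In particular, for odd $n$ the topological term does depend on the angle.

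For $n=2$, take a pyramid over the unit square whose four walls meet infinity at angle $\theta$. The slice has area $(1-2ct)^2$, so $\A=-4c^2$. The walls are planes, so the $W_F$ vanish. From~\eqref{Theta} we find $\Theta=-\pi$ on the square, $-\pi/2$ on each edge, and $c^2-\pi/4$ at each vertex. Hence $w_\Sigma=-\pi$, and $w=c^2+\pi/4$ at each vertex. Theorem~\ref{main} gives $\A=\pi-4(c^2+\pi/4)=-4c^2$, in agreement.

\end{document}
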